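# Photon-enriched semi-visible jets beyond the Z′ pole

Claude

*Autonomous unpublished manuscript*

## Abstract

Semi-visible jets enriched in photons (SVJγ) have been projected to be discoverable in LHC Run 2 data for $Z'$ masses up to 5 TeV. This Letter proposes a search that reaches heavier mediators. A heavy $Z'$ produces dark quarks mostly off shell, at a rate that falls only as $M_{Z'}^{-4}$ and can be bounded from below by the Drell–Yan spectrum. To collect these events, we require two photon pairs of equal mass, each isolated in its own rest frame. We derive a bound on the efficiency of this tag, evaluate it in a solvable fragmentation model, and estimate a background of at most about 0.05 events. For a $Z'$ coupling to quarks of 0.25 and a dark pion branching ratio to photons of 30%, we project a $5\sigma$ discovery (95% CL exclusion) up to **6.4 TeV (6.6 TeV)** with 138 fb⁻¹, and up to 10 TeV (12 TeV) with 3 ab⁻¹. These are analytic, parton-level projections. The Run 2 discovery reach is still 5.8 TeV if the efficiency is halved or the background is ten times larger.

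## 1 Introduction

Dark matter may be a stable bound state of a confining hidden sector, as in Hidden Valley models [1]. Dark quarks produced at the LHC would then form sprays of stable and unstable dark hadrons, known as semi-visible jets [2, 3]. CMS has searched for their resonant production in hadronic final states, excluding $Z'$ masses up to 5.1 TeV [4], and in lepton-enriched final states [5].

Dark pions can also decay to two photons [6]. Cazzaniga, Russo, Sitti and de Cosa [7] built a simplified model for the resulting SVJγ signature. Combining a transverse-mass fit with a neural-network jet tagger, they projected discovery and exclusion up to 5 TeV with Run 2 data. We know of no higher reach for this signature.

In this Letter we keep their model and benchmark and change the strategy. Their search looks for the $Z'$ peak, whose rate falls by roughly an order of magnitude per TeV. We look for the dark pion peak, which is present whether or not the $Z'$ is on shell.

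Several ingredients have precedents. Dark showers from off-shell mediators were studied in [3, 8], and dark hadron mass peaks in dileptons in [9]. Equal-mass photon pairs are used in searches for exotic Higgs decays [10], and boosted light diphotons in [11, 12]. Isolation cones that shrink with momentum were introduced for leptons in [13]. Our contribution is the tag for non-isolated pairs, the calculation of its efficiency, and the resulting reach.

## 2 Model setup

We use the benchmark of [7]. A leptophobic $Z'$ of mass $M$ couples with strength $g_q=0.25$ to SM quarks and $g_v=0.4$ to dark quarks. We take $N_v=6$ dark colour-flavour states, so that $N_vg_v^2\simeq1$ as in [4]. The width is

$$\Gamma/M=(18g_q^2+N_vg_v^2)/12\pi=0.055 .$$

The dark pions have spin zero and mass $m=20$ GeV. Each is stable with probability $r_{\rm inv}=0.3$. Otherwise it decays promptly, to $\gamma\gamma$ with probability ${\rm BR}_\gamma=0.3$ or to $q\bar q$. For axial couplings, the widths given in [7] yield $c\tau\simeq0.4$ mm at $M=6.5$ TeV, which is prompt for a calorimeter.

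For a fermion pair of mass $Q\gg M_Z$, the partonic cross section is $G^2/(144\pi Q^2)$, where $G^2$ sums the four squared chiral couplings. For Drell–Yan production each coupling is $g^2T_3^qT_3^\ell+g'^2Y_qY_\ell$. With $g^2=0.425$ and $g'^2=0.128$,

$$G_u^2=\Big(\frac{g^2}{4}+\frac{g'^2}{12}\Big)^2+\frac{7g'^4}{12}=0.0232,\qquad G_d^2=\Big(\frac{g^2}{4}-\frac{g'^2}{12}\Big)^2+\frac{g'^4}{6}=0.0119 .$$

For dark quarks, and for every initial flavour,

$$G_v^2=\frac{4g_q^2N_vg_v^2\,Q^4}{D(Q)},\qquad D(Q)=(Q^2-M^2)^2+M^2\Gamma^2 .$$

Both processes have the same parton luminosities and initial-state QCD corrections. Since $G_d^2<G_u^2$,

$$\frac{d\sigma_v}{dQ}\ \ge\ \frac{G_v^2}{G_u^2}\,\frac{d\sigma_{\rm DY}}{dQ}=10.3\,\frac{Q^4}{D(Q)}\,\frac{d\sigma_{\rm DY}}{dQ}. \tag{1}$$

The factor $Q^4$ largely offsets the fall of the Drell–Yan spectrum. The signal is therefore spread over a wide range of $Q$, and scales as $M^{-4}$ for $Q\ll M$. We take $\sigma_{\rm DY}$ from published values (Appendix A). They include negative electroweak corrections, which we conservatively keep.

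## 3 Analytic signal modelling

Each dark quark has transverse momentum $P=\frac12Q\sin\vartheta$, with $|\cos\vartheta|$ distributed as $\frac34(1+\cos^2\vartheta)$. We describe its jet in the frame where it moves perpendicular to the beam. A dark pion with rapidity $y$ along the jet axis has light-cone momentum $\ell=\frac m2e^y$.

We use collinear iterative fragmentation of the Field–Feynman type [14]. Each successive pion takes a fraction $z$ of the remaining light-cone momentum, with density $\theta_0(1-z)^{\theta_0-1}$. We choose $\theta_0=20/7$, close to the value 3 in the dominant term of [14]. Vector mesons and dark gluon radiation are not treated separately. The two jets fragment independently.

The momentum fractions follow the Poisson–Dirichlet law. They can be represented as the normalised points of a Poisson process with intensity $\theta_0e^{-s}ds/s$, and are independent of the sum of those points [15]. Marking each point as stable or unstable splits the process into two independent ones. This has three consequences.

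1. The visible jet momentum is $V=vP$, where $v$ follows a Beta distribution with parameters $\theta=\theta_0(1-r_{\rm inv})=2$ and $\theta_0r_{\rm inv}=6/7$. Thus
$$H(v_0)\equiv\Pr(v>v_0)=(1-v_0)^{6/7}\big(1+\tfrac67v_0\big). \tag{2}$$

2. Given $V$, the unstable pions have one- and two-particle rapidity densities
$$n_1=2\Big(1-\frac{\ell}{V}\Big)_+,\qquad n_2=4\Big(1-\frac{\ell_1+\ell_2}{V}\Big)_+\le n_1(\ell_1)\,n_1(\ell_2). \tag{3}$$

3. Given one unstable pion, the others form a jet of the same kind with momentum $V-\ell$.

Every decay is treated as an isotropic decay to two massless particles. We identify $V$ with the jet $p_{\rm T}$, neglecting out-of-cone and neutrino losses.

The detector assumptions follow the default CMS card of Delphes [16], the package used in [7]. Photons are reconstructed above 10 GeV in cells of size $R_0=0.02$, with efficiency 0.95 in the barrel and 0.85 in the endcaps. We assume a diphoton mass resolution of 2%. We take an overall efficiency of 0.8 per isolated pair, including the mass window below.

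## 4 Search strategy

We propose the following selection:

- **Jet:** at least one $R=0.8$ jet with $p_{\rm T}>500$ GeV, as an idealisation of the Run 2 single-jet triggers. No cut is placed on its electromagnetic fraction.
- **Photon pairs:** at least two disjoint pairs, each with $30<p_{\rm T}^{\gamma\gamma}<370$ GeV and with both photons above 10 GeV in $|\eta|<2.5$.
- **Mass coincidence:** both pair masses within $\pm4\%$ of $m$.
- **Isolation:** other particles carry less than 20% of each photon's $p_{\rm T}$ inside its isolation region. This region is the union of a cone of half-angle 0.2 in the *pair rest frame* and a cone $\Delta R<R_0$ in the laboratory.

There is no requirement on missing momentum or transverse mass.

The rest-frame cone covers a fraction $\rho^2=0.01$ of the sphere. Since the decay is isotropic, a neighbouring particle enters one of the two cones with probability $2\rho^2$, whatever its direction and whatever the boost of the pion.

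For a photon of transverse momentum $k$, invariance of phase space gives $d\Omega^*=(2k/m)^2d\eta\,d\phi$. The cone therefore has laboratory radius $\rho m/k=2\ {\rm GeV}/k$. The fixed cone $R_0$ is the larger of the two for $k>100$ GeV.

## 5 SVJγ identification

### 5.1 Efficiency of the tag

Let $X$ be the number of unstable pions whose two daughters pass the momentum cuts, whether these are photons or quarks. Let $K\le X$ count those for which no daughter of another pion lies in either isolation region, and set $L=X-K$.

Both decay modes have the same angular distribution, so $X$, $K$ and the jet momenta do not depend on which mode occurs. Each of the $K$ pions then gives a reconstructed pair independently, with probability $b=0.8\,{\rm BR}_\gamma=0.24$. The probability of at least two pairs is

$$\varphi(K)=1-(1-b)^K-Kb(1-b)^{K-1}.$$

This increases with $b$, so our results also hold for any ${\rm BR}_\gamma>0.3$.

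The increments of $\varphi$ are

$$\Delta\varphi(K)=\varphi(K+1)-\varphi(K)=Kb^2(1-b)^{K-1}.$$

The largest is $\Delta\varphi(4)<0.1012$, and hence

$$\varphi(K)\ge\varphi(X)-0.1012\,L . \tag{4}$$

The largest drop between consecutive increments is $\Delta\varphi(7)-\Delta\varphi(8)<2c$, with $c=0.00511$. The function $\varphi(X)+c(X-5)(X-6)$ is therefore convex on the integers. It lies above the line through its values at 5 and 6:

$$\varphi(X)\ge\varphi(5)+\Delta\varphi(5)(X-5)-c(X-5)(X-6). \tag{5}$$

Here $\varphi(5)=0.34610$ and $\Delta\varphi(5)=0.09608$. Equations (4) and (5) hold for any dark hadronization.

Equation (3) and the independence of the two jets give $\langle X(X-1)\rangle\le\bar X^2$, where bars denote means at fixed $V_1,V_2$. Averaging Eqs. (4) and (5), the tag efficiency obeys

$$\varepsilon(V_1,V_2)\ \ge\ -0.288+0.1472\,\bar X-0.00511\,\bar X^2-0.1012\,\bar L . \tag{6}$$

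Only the two means $\bar X=x(V_1)+x(V_2)$ and $\bar L=l(V_1)+l(V_2)$ remain to be computed.

### 5.2 Accepted and overlapping pions

We count pions with $1.2<y<3.6$, which lie inside the selected $p_{\rm T}^{\gamma\gamma}$ range. A daughter emitted at rest-frame angle $\theta^*$ has momentum $\frac m2(\sinh y+\cosh y\cos\theta^*)$ along the jet axis. Both daughters exceed $10\ {\rm GeV}=m/2$ in $p_{\rm T}$ whenever

$$|\cos\theta^*|<a(y)=\frac{\sinh y-1}{\cosh y}.$$

Counting only these decays,

$$x(V)=2\int_{1.2}^{3.6}dy\,\Big(1-\frac\ell V\Big)_+a(y)=3.567-\frac{561\ {\rm GeV}}{V}, \tag{7}$$

where the last form holds for $V\ge366$ GeV.

The probability that a pion is vetoed is at most the mean number of other daughters in its two isolation regions. To leading order in the size of these regions, Appendix B gives

$$l(V)=16\rho^2\int_{1.2}^{3.6}dy\,\Big(1-\frac\ell V\Big)_+J(y,V), \tag{8}$$

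$$J=\int_{-t_0}^{t_0}dt\;F\Big(\frac{V-\ell}{\ell}e^{-t}\Big)\max\Big[1,\Big(\frac{u\,\ell}{100\ {\rm GeV}}\Big)^2\Big]. \tag{9}$$

Here $\tanh t_0=a(y)$, $u=(1+\tanh t)/2$ and $F(w)=1-\arctan(w)/w$. Table 1 lists the results. The efficiency is nearly independent of the jet momentum above threshold.

**Table 1.** Mean numbers of accepted and vetoed pions per jet, and the bound (6) for two jets of equal momentum.

| $V$ [GeV] | 150 | 250 | 366 | 500 | 700 | 1000 | 1400 | 2000 | 4000 |
|---|---|---|---|---|---|---|---|---|---|
| $x$ | 0.84 | 1.48 | 2.04 | 2.45 | 2.77 | 3.01 | 3.17 | 3.29 | 3.43 |
| $l$ | 0.05 | 0.12 | 0.22 | 0.32 | 0.45 | 0.61 | 0.77 | 0.94 | 1.21 |
| $\varepsilon(V,V)$ | – | – | – | 0.25 | 0.28 | 0.29 | 0.28 | 0.27 | 0.24 |

### 5.3 Background

The main background is multijet production with four photon candidates, either radiated by quarks or faked by gluons. About $N_0=10^8$ Run 2 events pass the jet cut, corresponding to a cross section of about 0.7 nb [17]. The $\gamma+$jets, $t\bar t$ and $W/Z+$jets rates at this $p_{\rm T}$ are roughly a hundred or more times smaller.

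Appendix C estimates the mean number of pairs per event in the mass window as $\tau\simeq3.2\times10^{-5}$. The estimate treats every hard parton as an up quark, the strongest emitter. It assumes that a gluon fakes an isolated photon with probability $f=3\times10^{-3}$. For independent emissions,

$$B\simeq\tfrac12N_0\,(0.8\,\tau)^2\simeq0.03 . \tag{10}$$

We adopt $B=0.05$. This is a leading-logarithmic estimate, and $f$ is an assumption. A value $f\simeq1.3\%$ would give $B\simeq0.5$, a case we also consider. In data, $B$ could be obtained from the sidebands in the plane of the two pair masses.

## 6 Results

Averaging Eq. (6) over $v_1$, $v_2$ and $\vartheta$, subject to the jet cut, gives the total efficiency $\mathcal E(Q)$ (Appendix A). By Eq. (1), the expected signal satisfies

$$S(M)\ \ge\ 10.3\times138\ {\rm fb}^{-1}\int dQ\,\frac{Q^4\,\mathcal E(Q)}{D(Q)}\,\frac{d\sigma_{\rm DY}}{dQ}. \tag{11}$$

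Table 2 gives the right-hand side, restricted to $1.2<Q<7$ TeV. At $M=6.5$ TeV, more than 80% of it comes from $Q<5$ TeV.

**Table 2.** Expected signal events in 138 fb⁻¹.

| $M$ [TeV] | 5.5 | 6.0 | 6.4 | 6.5 | 7.0 | 8.0 | 10 | 12 |
|---|---|---|---|---|---|---|---|---|
| $S$ | 10.3 | 5.6 | 3.65 | 3.3 | 2.1 | 1.08 | 0.41 | 0.19 |

We use exact Poisson statistics and quote local significances at the benchmark pion mass. For $B=0.05$, the probability of four or more background events is $2.5\times10^{-7}$, below the $5\sigma$ threshold of $2.87\times10^{-7}$. The median count reaches four when $S+B\ge3.67$, so discovery requires $S\ge3.62$. With no signal the median count is zero, and the ${\rm CL}_s$ method [18] excludes $S\ge3.0$. Table 3 shows the resulting reach.

**Table 3.** Reach in $M_{Z'}$ for $g_q=0.25$, $r_{\rm inv}=0.3$ and ${\rm BR}_\gamma=0.3$. The last two rows keep $\sqrt s=13$ TeV and the same detector performance, and scale $B$ with the luminosity.

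| Scenario | Events needed for $5\sigma$ | Discovery [TeV] | Exclusion [TeV] |
|---|---|---|---|
| Ref. [7], 138 fb⁻¹ | – | 5 | 5 |
| **This work, 138 fb⁻¹** | 4 | **6.4** | **6.6** |
| $B=0.01$ | 3 | 6.7 | 6.6 |
| $B=0.5$ | 8 | 5.8 | 6.6 |
| Efficiency halved | 4 | 5.8 | 5.9 |
| 450 fb⁻¹ | 6 | 7.3 | 8.3 |
| 3000 fb⁻¹ | 10 | 10 | 12 |

The mass scan of [7] ends at 5 TeV, and that analysis would also collect some off-shell events, so it is useful to compare efficiencies as well. Our complete selection keeps about 21% of dark quark pairs with $Q=3$ TeV. The preselection of [7] keeps 14% of a 3 TeV $Z'$ sample before its tagger is applied.

Our numbers come from a simpler description than the showered, fast-simulated events of [7]. The main omissions on the signal side are the following.

- **Hadronization of the SM quarks** broadens the decay products and increases the overlap. Doubling $l$ lowers $\varepsilon$ by a third at $V=700$ GeV.
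- **The dark fragmentation is uncertain.** For visible plateau heights $\theta=1,2,3$, the mean number of accepted pions at $V=700$ GeV is 1.8, 2.8 and 3.3. Transverse momenta inside the dark jet are also neglected.
- **Detector effects in dense jets** are idealised, including pile-up and the trigger turn-on.

The halved-efficiency row of Table 3 indicates how much room there is for such effects. It does not replace a full simulation.

## 7 Conclusions

This Letter has proposed a search for photon-enriched semi-visible jets based on two equal-mass photon pairs, isolated in their rest frames. The selection is expected to be almost free of background without any cut on the reconstructed mediator mass. It can therefore use off-shell production, for which the exclusion reach grows roughly as the fourth root of the luminosity while the background stays small.

For the benchmark of [7], and under the stated fragmentation and detector assumptions, the projected Run 2 discovery reach rises from 5 TeV to 6.4 TeV and the exclusion reach to 6.6 TeV. The next step is a detector-level study of the small-cone photon efficiency and fake rate. Multi-photon triggers could also recover signal events that fail the jet cut, which we have not counted.

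## Appendix A: Event yields

ATLAS [19] expects 62, 8.7 and 0.34 Drell–Yan dielectron events in 36.1 fb⁻¹ in the intervals 1.2–1.8, 1.8–3 and 3–6 TeV. We divide by the luminosity and by the acceptance times efficiency of 0.71 quoted there for a 3 TeV resonance. The cumulative cross section $\Sigma(Q)=\sigma_{\rm DY}(>Q)$ is then 2.77, 0.353 and 0.0133 fb at 1.2, 1.8 and 3 TeV. We interpolate with power laws of index 5.08 and 6.42.

As a check, this predicts 209 dimuon events produced between 1.3 and 1.8 TeV in 140 fb⁻¹. CMS expects $169\pm10$ after selection [20].

Above 3 TeV we take $\Sigma\propto e^{-2.4\,Q/{\rm TeV}}$. The slope is fixed by the NLO cross section $\sigma_{\rm SSM}=0.7$ fb for a 5 TeV sequential $Z'$ [21]. Its partonic cross section is $\frac\pi3\bar g^2\delta(\hat s-M^2)$, with $\bar g^2\le0.051$ for every flavour. The summed quark luminosity at 5 TeV is thus equivalent, in Eq. (1), to at least

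$$\frac{d\sigma_{\rm DY}}{d\ln Q}=\frac{\sigma_{\rm SSM}\,G_u^2}{24\pi^2\times0.051}=1.34\times10^{-3}\ {\rm fb}.$$

Our form gives $1.31\times10^{-3}$ fb. Between 5 and 7 TeV it is an extrapolation.

At fixed $P$, let $h=H(500\ {\rm GeV}/P)$. Let $\varepsilon_2$ and $\varepsilon_1$ be the averages of Eq. (6) when both jets, or exactly one jet, pass the cut. Then

$$e(P)=h^2\varepsilon_2+2h(1-h)\varepsilon_1,\qquad \mathcal E(Q)=\frac34\int_0^1d\xi\,(1+\xi^2)\;e\Big(\tfrac Q2\sqrt{1-\xi^2}\Big).$$

**Table 4.** Efficiency at fixed dark quark transverse momentum.

| $P$ [GeV] | 550 | 600 | 700 | 800 | 1000 | 1500 | 2000 | 3000 |
|---|---|---|---|---|---|---|---|---|
| $h$ | 0.228 | 0.369 | 0.551 | 0.662 | 0.789 | 0.908 | 0.949 | 0.978 |
| $\varepsilon_2$ | 0.252 | 0.257 | 0.266 | 0.272 | 0.280 | 0.281 | 0.276 | 0.266 |
| $\varepsilon_1$ | 0.195 | 0.198 | 0.203 | 0.207 | 0.212 | 0.214 | 0.213 | 0.210 |
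| $e$ | 0.082 | 0.127 | 0.181 | 0.212 | 0.245 | 0.268 | 0.270 | 0.263 |

**Table 5.** Inputs to Eq. (11). Here $W=\int Q^4d\sigma_{\rm DY}$, and $\bar Q^4$ is the mean of $Q^4$ in each interval. The efficiencies are rounded down.

| $Q$ [TeV] | 1.2–1.5 | 1.5–1.8 | 1.8–2.3 | 2.3–3 | 3–4 | 4–5 |
|---|---|---|---|---|---|---|
| $W$ [fb TeV⁴] | 5.80 | 3.79 | 4.39 | 2.57 | 1.51 | 0.39 |
| $\bar Q$ [TeV] | 1.325 | 1.63 | 1.99 | 2.56 | 3.35 | 4.34 |
| $\mathcal E$ | 0.068 | 0.120 | 0.160 | 0.200 | 0.225 | 0.240 |

For $5<Q<7$ TeV we use $\mathcal E=0.245$ and integrate the line shape, $I(M)=\int Q^4d\sigma_{\rm DY}/D$. For $M=5.5$, 6, 6.5, 7 and 8 TeV, this gives $I=10.8$, 4.24, 1.63, 0.54 and 0.10, in units of $10^{-3}$ fb. Equation (11) becomes

$$S=1421\ {\rm fb}^{-1}\Big[\sum_i\frac{W_i\,\mathcal E_i}{D(\bar Q_i)}+0.245\,I(M)\Big].$$

At $M=6.5$ TeV the seven terms are 0.24, 0.29, 0.48, 0.40, 0.35, 0.17 and 0.40, in units of $10^{-3}$ fb, giving $S=3.3$. All quadratures in this Letter were done by hand, to an estimated accuracy of a few per cent. This corresponds to about 1% in mass.

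## Appendix B: Overlap probability

A daughter of a pion at rapidity $y$ has rapidity $y+t$, where $\tanh t=\cos\theta^*$. The variable $t$ has density $\frac12{\rm sech}^2t$, so $s=e^{-t}$ has cumulative distribution $s^2/(1+s^2)$.

Fix a pion with momentum $\ell$. The remaining pions have density $2(1-\ell'/U)_+$, with $U=V-\ell$. We continue this plateau to negative rapidities, where it stands in for the soft pions of the opposite jet. Setting $w=(2U/m)e^{-y'}$, their daughters have rapidity density

$$\frac{dn}{dy'}=4\Big\langle\Big(1-\frac sw\Big)_+\Big\rangle=\frac4w\int_0^w\frac{s^2\,ds}{1+s^2}=4F(w),$$

and are uniform in azimuth. At the position of a daughter of the fixed pion, $w=(U/\ell)e^{-t}$.

Since $d\Omega^*={\rm sech}^2t\,dt\,d\phi$, a small rest-frame cone has area $4\pi\rho^2\cosh^2t$ in the $(t,\phi)$ plane. On average it contains $8\rho^2F\cosh^2t$ other daughters.

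The laboratory cone covers a fraction $(kR_0/m)^2$ of the rest-frame sphere, with $k\simeq u\ell$. To leading order the two cones are concentric, so their union multiplies the count by $\max[1,(u\ell R_0/\rho m)^2]$.

Integrating with weight $\frac12{\rm sech}^2t$ over $|t|<t_0$ and summing over both daughters gives $8\rho^2J$ per pion. Folding this with $n_1$ gives Eq. (8).

Where the maximum in Eq. (9) equals one, the integral is elementary:

$$\int_0^wF(w')\frac{dw'}{w'}=\tfrac12\ln(1+w^2)+\frac{\arctan w}{w}-1 .$$

For example, at $V=700$ GeV and $y=1.2$, 1.8, 2.4, 3.0 and 3.6, we find $J=0.53$, 1.25, 1.58, 1.93 and 1.71. Simpson's rule then gives $l=0.45$.

## Appendix C: Background estimate

In the soft-collinear limit, a parton of charge $e_j$ and colour factor $C_j$ emits photon candidates at angular offset $\mathbf r$ with density

$$dn=\frac\lambda\pi\,\frac{dk}{k}\,\frac{d^2r}{\pi r^2},\qquad \lambda=\alpha e_j^2+\alpha_sC_jf .$$

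For $\alpha_s=0.2$ and $f=3\times10^{-3}$, $\lambda$ is $4.0\times10^{-3}$ for up quarks, $1.6\times10^{-3}$ for down quarks and $1.8\times10^{-3}$ for gluons. We use the largest value throughout.

Isolation from the emitter requires $r_i>R_i=\rho m/k_i$. The mass window fixes the separation of the two candidates at $d=m/\sqrt{k_1k_2}$, with width $\Delta=0.16$ in $\ln d^2$. The angular integral is

$$\Delta\int\frac{d^2r}{\pi}\frac{d^2}{r^2\,|\mathbf r+\mathbf d|^2}\simeq\Delta\Big(\ln\frac{d^2}{R_1^2}+\ln\frac{d^2}{R_2^2}\Big)=4\Delta\ln\frac1\rho ,$$

which is independent of $k_1$ and $k_2$. With $p=k_1+k_2$ in GeV, the momentum integral is

$$\int\frac{dk_1}{k_1}\frac{dk_2}{k_2}=\int_{30}^{370}\frac{dp}{p}\,2\ln\Big(\frac p{10}-1\Big)=11.2 .$$

Including a factor $\frac12$ for identical candidates, each outgoing parton yields $8.2\,(\lambda/\pi)^2$ pairs.

We model initial-state radiation as a uniform density $\lambda/\pi^2$ per unit $\ln k$, $\eta$ and $\phi$, over $|\eta|<2.5$. It contributes

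$$\frac12\Big(\frac{\lambda}{\pi^2}\Big)^2(10\pi)\,\pi\Delta\int\frac{dk_1}{k_1}\frac{dk_2}{k_2}\frac{m^2}{k_1k_2}\le3.2\Big(\frac\lambda\pi\Big)^2 .$$

The total is $\tau\simeq19.6\,(\lambda/\pi)^2=3.2\times10^{-5}$. Interference between emitters and correlated fakes from secondary splittings are neglected.
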